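\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\widehat{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{redthm}{Reduced Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal complexity of Cantor attractors]{The optimal complexity bound for Cantor attractors of unimodal interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-flat $C^3$ unimodal map with a Cantor attractor. We prove that the complexity function of every open cover of the attractor is $O(n\log n/\log\log n)$, improving the bound $O(n\log n)$ of Li and Shen, and that it is $O(n)$ along a subsequence. For every large critical order we construct a wild attractor for which the order $n\log n/\log\log n$ is attained.
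\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to X$ be a continuous map of a compact metric space and let $\cU$ be an open cover of $X$. The \emph{complexity function} $p(\cU,n)$ is the least cardinality of a subcover of $\bigvee_{i=0}^{n-1}f^{-i}\cU$; see \cite{BHM}. This paper determines how fast $p(\cU,n)$ can grow when $X$ is a Cantor attractor of a unimodal map.

We work in the class $\cA_*$ of \cite{LS}. It consists of the unimodal maps $f:[0,1]\to[0,1]$ with the following properties. Away from the turning point $c$, the map is $C^3$ and $f'\ne0$. In suitable $C^3$ local coordinates at $c$ and $f(c)$ it has the form $\pm|x|^\ell$, where $\ell>1$ is the \emph{critical order}. Finally, all periodic points are hyperbolic repelling.

A compact invariant set $X$ is a \emph{metric attractor} if $\{x:\omega(x)\subset X\}$ has positive Lebesgue measure and the same is true of no smaller compact invariant set. A \emph{Cantor attractor} is a metric attractor which is a Cantor set. By Blokh and Lyubich \cite{BL} (see also \cite[Proposition 2.1]{LS}), it equals $\omega(c)$, contains $c$ and is minimal. If $f$ is infinitely renormalizable, then $f|\omega(c)$ is an adding machine and $p(\cU,n)$ is bounded. Otherwise the attractor is called \emph{wild}.

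Li and Shen \cite{LS} proved that $p(\cU,n)=O(n\log n)$ for every Cantor attractor. We know of no better general bound in the literature. We prove the following.

\begin{mainthm}
For each $\ell>1$ there is a constant $C=C(\ell)$ with the following property. If $f\in\cA_*$ has critical order $\ell$ and $\omega(c)$ is a Cantor attractor, then every open cover $\cU$ of $\omega(c)$ satisfies
$$\limsup_{n\to\infty}\frac{p(\cU,n)}{n\log n/\log\log n}\le C
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{p(\cU,n)}{n}\le C .$$
\end{mainthm}

The order of growth in the first inequality is optimal, even for polynomials.

\begin{thm}\label{thm:sharp}
There is $\ell_0$ such that for every real $\ell\ge\ell_0$ some map $f(x)=\lambda(1-|2x-1|^\ell)$ belongs to $\cA_*$, is non-renormalizable, has a wild attractor $\omega(c)$, and satisfies
$$\limsup_{n\to\infty}\frac{p(\cU,n)}{n\log n/\log\log n}>0$$
for all open covers $\cU$ of $\omega(c)$ of sufficiently small mesh.
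\end{thm}

The order $n$ in the second inequality is also optimal, since the Fibonacci attractor satisfies a linear lower bound \cite[\S5]{LS}.

Wild attractors were discovered by Bruin, Keller, Nowicki and van Strien \cite{BKNS} for Fibonacci maps of large critical order. Bruin \cite{B2} extended this to a class of Fibonacci-like maps, that is, maps whose kneading map $Q$ has $k-Q(k)$ bounded. The examples of \cite[\S6]{LS} and the recent families of Alvin and \v{C}in\v{c} \cite{AC} are obtained from Bruin's theorem. Fibonacci-like maps have complexity $O(n)$ by Bruin and Volkova \cite{BV}. So Theorem~\ref{thm:sharp} needs unbounded combinatorics, and we prove the existence of the attractor directly.

\medskip
\noindent{\bf Invariant measures.}
A minimal post-critical set can carry infinitely many ergodic measures \cite{CR}. This cannot happen for an attractor.

\begin{cor}
The number of ergodic invariant probability measures on a Cantor attractor of $f\in\cA_*$ is bounded by a constant depending only on the critical order.
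\end{cor}

\begin{proof}
Boshernitzan \cite{Bo} proved that a minimal subshift whose complexity satisfies $\liminf p(n)/n\le C$ has at most $\max(C,1)$ ergodic measures. By the Main Theorem, this applies to the coding of $\omega(c)$ by any clopen partition. Finitely many distinct ergodic measures have distinct images under the coding by a sufficiently fine partition.
\end{proof}

\section{Nice intervals and children}

In this section we reduce the Main Theorem to an estimate for the number of puzzle pieces of a non-renormalizable map.

\subsection{Notation and terminology}
As usual, we may assume that $f$ sends both endpoints of its domain to the left one. After a change of coordinates, $c=0$ and $f(x)=f(-x)$ near $0$. Put $c_u=f^u(0)$. A constant is \emph{universal} if it depends only on $\ell$, and $C$ denotes large universal constants which may change from line to line. An interval is \emph{small} if it is shorter than a constant depending on $f$. We write $B(x,r)=(x-r,x+r)$, and $tJ$ for the interval concentric with $J$ of length $t|J|$. We say that $J$ is \emph{$\tau$-well inside} $I$ if $(1+2\tau)J\subset I$.

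A \emph{pull back} of an interval $I$ by $f^r$ is a component of $f^{-r}(I)$. Suppose that $f^r(x)\in I$. We say that $I$ \emph{pulls back diffeomorphically to $x$} (by $f^r$) if, for $0\le i<r$, the pull back of $I$ by $f^{r-i}$ containing $f^i(x)$ does not contain $0$.

An open interval $I$ is \emph{nice} if the forward orbit of $\partial I$ avoids $I$. Pull backs of a nice interval are nice, and any two of them are nested or disjoint. Let $D(I)=\bigcup_{r\ge1}f^{-r}(I)$. The components of $D(I)\cap I$ are the \emph{return domains} of $I$, and $I$ is \emph{$\tau$-nice} if they are all $\tau$-well inside $I$.

Let $I\ni0$ be a small symmetric nice interval. If $c_s\in I$ and $I$ pulls back diffeomorphically to $c_1$ by $f^{s-1}$, then the pull back of $I$ by $f^s$ containing $0$ is a \emph{child} of $I$, with \emph{transition time} $s$. When $f$ has a Cantor attractor, $I$ has only finitely many children \cite[Proposition 2.1]{LS}. We denote the smallest by $\Gamma(I)$.

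Put $I^0=I$ and let $I^{p+1}$ be the return domain of $I^p$ containing $0$. Let $s$ be the first return time of $0$ to $I$. If $f$ is non-renormalizable, there is a least $m\ge1$ with $c_s\notin I^m$. We call $I^0\supset\dots\supset I^m$ the \emph{central cascade} of $I$ and write $I^*=I^m$. For $1\le p\le m$, the interval $I^p$ is the pull back of $I^{p-1}$ by $f^s$ containing $0$.

\subsection{Nice covers}
Suppose that $f$ is non-renormalizable and has a Cantor attractor. Take a small symmetric nice interval $I\ni0$ and put $Y=I^*$. The components of $f^{-n}(Y\cup D(Y))$ are the \emph{pieces of depth $n$}. Let $P_n(x)$ be the one containing $x$, and put $T_n=P_n(0)$. A piece is \emph{critical} if it contains $0$.

Every piece is a pull back of $Y$. We have $P_{n+1}(x)\subset P_n(x)$, and $P_{n+1}(x)$ is a pull back of $P_n(f(x))$ by $f$. Since pieces are nested or disjoint,
\begin{equation}\label{eq:nested}
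\text{a non-critical piece which meets a critical piece is contained in it.}
\end{equation}
Boundary points of critical pieces lie in $I$ and eventually leave $I$ for good. So they are not periodic, and a child of a critical piece has only one transition time.

Let $q(n)$ be the number of pieces of depth $n$ which meet $\omega(0)$.

\begin{redthm}
There is a universal constant $C$ such that
$$\limsup_{n\to\infty}\frac{q(n)}{n\log n/\log\log n}\le C
\qquad\text{and}\qquad \liminf_{n\to\infty}\frac{q(n)}n\le C.$$
\end{redthm}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $f$ is non-renormalizable. As $f$ has no wandering intervals \cite[Chapter IV]{MS}, the pieces of depth $0$ are uniformly short when $Y$ is short. We can therefore choose $Y$ so that their traces on $\omega(0)$ refine $\cU$. Then $p(\cU,n)\le q(n)$, and the Reduced Main Theorem applies.

The infinitely renormalizable case is trivial. In the remaining case let $g$ be the last renormalization of $f$, and let $s$ be its period. It has critical order $\ell$ and a Cantor attractor $X_0$, and $\omega(0)=\bigcup_{i<s}f^i(X_0)$. Let $\mathcal P$ be a clopen partition refining $\cU$, and let $\mathcal V$ be the restriction of $\bigvee_{i<s}f^{-i}\mathcal P$ to $X_0$. Then $p_f(\cU,n)\le s\,p_g(\mathcal V,\lceil n/s\rceil+1)$, so both inequalities pass from $g$ to $f$.
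\end{proof}

\subsection{Idea of the proof}
Li and Shen bound $q(n)$ by a sum of $n$ numbers of children, and each of those by $C\log n$. We use their estimates on ``empty space'', but only to show that the children relevant at depth $n$ have length at least $n^{-C}$ (\S\ref{sec:real}).

If $q(n)\approx Nn$, then the critical orbit makes about $N$ well separated first visits to pieces of depth $n$. These visits give $N$ nested neighborhoods of $c_1$. The itineraries from one visit to the next are all different, and an interval cannot contain many long disjoint subintervals. So most steps shrink the neighborhood by a power of $N$, which gives $N\log N\le C\log n$ (\S\ref{sec:reduced}). This is an analogue of the Lempel--Ziv bound for the number of distinct phrases in a word \cite{LZ}. To compare lengths we need Koebe space near each visit, in spite of long central cascades. This is the subject of \S\ref{sec:good}.

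Theorem~\ref{thm:sharp} is proved in \S\ref{sec:example}, which is independent of \S\S\ref{sec:real}--\ref{sec:reduced}.

\section{Real bounds}\label{sec:real}

Until the end of \S\ref{sec:reduced}, $f$ and $Y$ are as in the Reduced Main Theorem.

\subsection{Preliminaries}
We use the following known results. Numbering in \cite{LS} refers to the arXiv version.

\begin{thm}[Koebe principle; {\cite{BRSS}, \cite[Theorem 3.1]{LS}}]
Suppose that $f^s$ maps an interval $T$ diffeomorphically onto a small interval, and that $J\subset T$ has $f^s(J)$ $\tau$-well inside $f^s(T)$. Then the distortion of $f^s|J$ is bounded by a constant depending only on $\tau$.
\end{thm}

\begin{thm}\label{thm:real}
There are universal constants $\rho\in(0,\frac12)$ and $\alpha>0$ such that the following hold for every small symmetric nice interval $I\ni0$.
\begin{enumerate}
\item[(i)] Every child of $I$ other than $I^1$ is $\rho$-well inside $I$.
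\item[(ii)] A child which is $\tau$-well inside $I$ is $\tau'$-nice, where $\tau'>0$ depends only on $\tau$ and $\ell$, and $\tau'\ge C^{-1}\tau^\alpha$ for large $\tau$.
\item[(iii)] $(I^*)^1$ is $\rho$-well inside $I^*$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are \cite[Lemmas 3.6 and 3.5]{LS}. Part (iii) is the real bound of Martens \cite{M} and Kozlovski \cite{K}; it follows from \cite[Theorem 3.2]{LS} together with (ii).

The next theorem is the only quantitative use of the attractor. The number $\xi(T)$ is the ``empty space'' of Li and Shen, and we shall not need its definition.

\begin{thm}[{\cite[\S4, Lemma 4.1 and Proposition 4.5]{LS}}]\label{thm:xi}
One can assign to each small nice interval $T\ni0$ a number $\xi(T)\in(0,1]$ so that $\xi(T)\to0$ as $|T|\to0$, and
$$\xi(J)\ge\frac{(1-\eps(\tau))\,\xi(T)}{\xi(T)+\eps(\tau)}$$
whenever $T$ is $\tau$-nice and $J$ is a child of $T$. Here $\eps(\tau)\in(0,1)$ depends only on $\tau$ and $\ell$, and $\eps(\tau)=O(\tau^{-1/\ell})$ as $\tau\to\infty$.
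\end{thm}

\subsection{Central cascades}
The following lemma is standard; compare \cite[Lemma 3.8]{LS}.

\begin{lem}\label{lem:chain}
Let $I$ be a critical piece and let $s$ be the return time of $0$ to $I$.
\begin{enumerate}
\item[(i)] Every child of $I$ other than $I^1$ is contained in $I^*$.
\item[(ii)] Suppose that $r\ge1$, $f^r(x)\in I$, and $f^i(x)\notin I^*$ for $0\le i<r$. Then $I$ pulls back diffeomorphically to $x$, unless $r\ge s$ and $f^{r-s}(x)\in I^1$. This exception does not occur if $f^r(x)\in I^*$.
\item[(iii)] $\Gamma(I)\ne I^1$, and hence $\Gamma(I)\subset I^*$.
\item[(iv)] If $I'\subset I$ is a critical piece, then $\Gamma(I')\subset\Gamma(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $I^*=I^m$. The first $m$ return times of $0$ to $I$ are $s,2s,\dots,ms$, and among these only $s$ is a transition time. A child with transition time greater than $ms$ lies in $I^m$.

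(ii) If the pull back is not diffeomorphic, consider the last $i<r$ at which it contains $0$. There it is a child of $I$ which is not contained in $I^*$. By (i) this child is $I^1$, and $i=r-s$. Moreover $f^s(I^1\setminus I^m)$ is disjoint from $I^{m-1}\supset I^*$.

(iii) The return time of $0$ to $I^*$ exceeds $s$. By (ii), applied to $x=c_1$, it is the transition time of a child of $I$.

(iv) Let $t$ be the transition time of $\Gamma(I)$, and let $v\ge t$ be minimal with $c_v\in I'$. Then $I'$ pulls back diffeomorphically to $c_t$, and the resulting piece lies in $I$ by \eqref{eq:nested}. So $I'$ has a child with transition time $v$ inside $\Gamma(I)$.
\end{proof}

Put $A_0=Y$ and $A_{j+1}=A_j^*=A_j^{m_j}$. Let $s_j$ be the return time of $0$ to $A_j$. Then $A_j^p=T_{n_j+ps_j}$ for $0\le p\le m_j$, where $n_0=0$ and $n_{j+1}=n_j+m_js_j$. By Theorem~\ref{thm:real}(iii),
\begin{equation}\label{eq:rho}
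(1+2\rho)A_{j+1}\subset(1+2\rho)A_j^1\subset A_j\qquad(j\ge0).
\end{equation}
The critical orbit does not return to $A_{j+1}$ up to time $m_js_j$, at which time it lies in $A_j$. For $j\ge1$, all return times to $A_j\subset A_{j-1}^1$ are at least $s_{j-1}$. Thus $s_1\ge m_0s_0$, and $s_{j+1}\ge m_js_j+s_{j-1}$ for $j\ge1$. By induction $n_j\le s_j+s_{j-1}\le2s_j$, and so
\begin{equation}\label{eq:growth}
n_{j+1}\ge\tfrac32n_j .
\end{equation}

\subsection{Size of the smallest children}
Put $E_0=Y$ and $E_{i+1}=\Gamma(E_i)$. Passing to the smallest child is one of the operations in the enhanced nest of \cite{KSS}. By Lemma~\ref{lem:chain}(iii) and (iv),
\begin{equation}\label{eq:EA}
E_i\subset A_j\quad\Longrightarrow\quad E_{i+1}\subset\Gamma(A_j)\subset A_{j+1}.
\end{equation}

\begin{prop}\label{prop:size}
There is a universal $C$ such that $|E_i|\ge e^{-Ci}$ for all large $i$.
\end{prop}

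\begin{proof}
Let $\mu_i=|E_{i-1}|/|E_i|$ and $\xi_i=\xi(E_i)$. By Lemma~\ref{lem:chain}(iii) and Theorem~\ref{thm:real}(i), $\mu_i\ge1+2\rho$. By Theorems~\ref{thm:real}(ii) and~\ref{thm:xi}, for large $i$ we have
$$\xi_{i+1}(\xi_i+\eps_i)\ge(1-\eps_i)\xi_i\qquad\text{with}\qquad\eps_i\le\min(\eps_*,C\mu_i^{-\alpha/\ell}),$$
where $\eps_*<1$ is universal. For $i\ge i_0$, say, we also have $\xi_{i+1}\le(1-\eps_*)/2$. Then $\xi_{i+1}\eps_i\ge(1-\eps_*)\xi_i/2$, and therefore $\mu_i^{\alpha/\ell}\le C\xi_{i+1}/\xi_i$. Multiplying these inequalities and using $\xi_{i+1}\le1$, we get
$(|E_{i_0-1}|/|E_i|)^{\alpha/\ell}\le C^i/\xi_{i_0}$.
\end{proof}

\section{Koebe space along the critical orbit}\label{sec:good}

For $u\ge1$, let $H_u$ be the largest open interval containing $c_1$ on which $f^{u-1}$ has no critical point. Put $M_u=f^{u-1}(H_u)$, and let $\varphi_u:M_u\to H_u$ be the inverse map. If $c_u\in J\subset M_u$ and $f^r$ has no critical point in the open interval $J$, then $f^r(J)\subset M_{u+r}$.

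By minimality there is an integer $R$ such that every point of $\omega(0)$ enters $A_1$ at some time in $[1,R]$. For $u\ge1$ with $c_u\in Y$, define
$$\lambda(u)=\max\{j:c_u\in A_j\},\qquad d(u)=\max\{m:c_u\in T_m\},$$
$$\Sigma(u)=[u,\,u+d(u)+R].$$
We call $\Sigma(u)$ the \emph{shadow} of $u$, and $\lambda(u)$ the \emph{level} of $u$ and of its shadow. Note that $n_{\lambda(u)}\le d(u)<n_{\lambda(u)+1}$.

A time $u\ge1$ is \emph{clean} if $c_u\in T_m\subset M_u$ for some $m$. In that case every non-critical piece containing $c_u$ lies in $M_u$, by \eqref{eq:nested}. Consequently:
\begin{equation}\label{eq:lift}
\parbox{0.82\textwidth}{if $u$ is clean, $v>u$, and a piece $P\ni c_v$ pulls back diffeomorphically to $c_u$, then $P\subset M_v$.}
\end{equation}

\begin{lem}\label{lem:next}
Let $n\ge1$, and suppose that $P_n(c_t)$ is non-critical and contained in $M_t$. Then there are $u\in(t,t+n+R)$ and $m<n$ with $c_u\in T_m\subset M_u$. In particular, if $t$ is clean, then the next clean time belongs to $\Sigma(t)$.
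\end{lem}

\begin{proof}
Consider the pieces $P_{\max(n-i,0)}(c_{t+i})$ for $i\ge0$. Each non-critical one is mapped diffeomorphically onto the next, and one with $i<n+R$ equals $Y$. Take the first critical one. For the last assertion put $n=d(t)+1$.
\end{proof}

Let $\eps\in(0,\rho/4]$ be a universal constant, to be fixed in the next proof. A pair $(u,j)$ is \emph{good} if
$$c_u\in A_j\qquad\text{and}\qquad A_j\cup B(c_u,\eps|A_j|)\subset M_u .$$
Then $u$ is clean. By \eqref{eq:rho}, the pair $(u,j)$ is good in each of the following cases:
\begin{equation}\label{eq:goodcases}
c_u\in A_j^1\text{ and }A_j\subset M_u;\qquad\quad c_u\in A_j\text{ and }A_{j-1}\subset M_u.
\end{equation}
Together with Lemma~\ref{lem:chain}(ii) and \eqref{eq:lift}, this gives:
\begin{equation}\label{eq:entry}
\parbox{0.82\textwidth}{if $u$ is clean, $c_u\notin A_{j+1}$, and $v>u$ is minimal with $c_v\in A_{j+1}$, then $(v,j)$ is good.}
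\end{equation}
The time $v$ in \eqref{eq:entry} may be very far from $u$. The next proposition finds a good pair much sooner.

\begin{prop}\label{prop:descent}
Let $u$ be a clean time of level $j$. Then there is a good pair $(v,i)$ with $v>u$ and $i\le j$ such that $[u,v]$ is covered by shadows of level at most $j$, at most four of each level.
\end{prop}

\begin{proof}
We use induction on $j$. For $j=0$, apply \eqref{eq:entry} and note that $v\le u+R$.

Let $j\ge1$, and write $A=A_j$ and $a=|A|$. It is enough to find a time $w'>u$ such that $[u,w']$ is covered by at most four shadows of level $j$, and either $(w',j)$ is good or $w'$ is clean of level less than $j$. In the second case the induction hypothesis, applied to $w'$, finishes the proof.

\emph{Step 1: leaving the cascade of $A_j$.} Let $c_u\in A_j^p\setminus A_j^{p+1}$, where $0\le p<m_j$. From time $u$ on, the first visits to $A$ occur at the times $u,u+s_j,\dots,u+ps_j$. They all have level $j$ and lie in $\Sigma(u)$, and the last one is not in $A_j^1$. Let $v_0$ be the next visit to $A$. By Lemma~\ref{lem:chain}(ii) and \eqref{eq:lift}, $A\subset M_{v_0}$, so $v_0$ is clean.

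Let $w$ be the last clean time among $u,\dots,u+ps_j$, and let $w'$ be the next clean time after $w$. By Lemma~\ref{lem:next}, $[u,w']\subset\Sigma(u)\cup\Sigma(w)$. If $w'<v_0$, then $\lambda(w')<j$ and we are done. We are also done if $w'=v_0$ and $(v_0,j)$ is good. So assume that $w'=v_0$ and that $(v_0,j)$ is not good.

\emph{Step 2: two consecutive visits which are not good.} Let $v_0<v_1<\cdots$ be the successive visits to $A$. If $A\subset M_{v_i}$ and $(v_i,j)$ is not good, then $c_{v_i}$ is within $\eps a$ of $\partial A$. It then lies in a non-critical return domain of $A$, so $A\subset M_{v_{i+1}}$.

Suppose that none of $(v_0,j),\dots,(v_{i+1},j)$ is good. Put $x=c_{v_i}$, $r=v_{i+1}-v_i$ and $x'=f^r(x)$. Let $J\subset J'$ be the pull backs of $A$ and $A_{j-1}$ by $f^r$ containing $x$. By Lemma~\ref{lem:chain}(ii), $A_{j-1}$ pulls back diffeomorphically to $f(x)$. If $J'$ were non-critical, then $(v_{i+1},j)$ would be good, by \eqref{eq:lift} and \eqref{eq:goodcases}. So $J'$ is a child of $A_{j-1}$. The component of $J'\setminus\{0\}$ containing $x$ is mapped by $f^r$ diffeomorphically onto an interval which contains $A$ and has endpoints $c_r$ and $b\in\partial A_{j-1}$.

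We claim that
\begin{equation}\label{eq:room}
|c_r-x'|\ge\eps a.
\end{equation}
If not, then $c_r\in(1+\rho)A$, which is well inside $A_{j-1}$. The Koebe principle for $f^{r-1}$ then gives
$$\frac{|c_r-x'|}{a}\ge\frac{|f(x)-f(0)|}{C|f(J)|}\ge\frac{|f(x)-f(0)|}{C|f(A)|}.$$
Since $|x|\ge a/4$, non-flatness bounds the right-hand side below by a universal constant which does not depend on $\eps$. We fix $\eps$ smaller than this constant, and \eqref{eq:room} follows.

If $J'\subset A$, then $M_{v_{i+1}}$ contains the interval between $c_r$ and $b$. By \eqref{eq:room} and \eqref{eq:rho}, $(v_{i+1},j)$ would then be good. So $J'\not\subset A$, and Lemma~\ref{lem:chain}(i) gives $J'=A_{j-1}^1$ and $r=s_{j-1}$.

\emph{Step 3: the number of such visits.} Put $s=s_{j-1}$ and $m=m_{j-1}$, and write $A_{j-1}^p=(-b_p,b_p)$, so that $A=(-b_m,b_m)$. By symmetry we may assume that $f^s(\pm b_p)=b_{p-1}$ for $1\le p\le m$. Suppose that none of $(v_0,j),\dots,(v_h,j)$ is good. We show by induction on $i\le h$ that $i<m$ and that $M_{v_i}$ contains the component of $A_{j-1}^{m-i}\setminus\{0\}$ containing $c_{v_i}$.

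This is true for $i=0$. If it is true for some $i<h$, then Step 2 gives $M_{v_{i+1}}\supset(c_s,b_{m-i-1})\supset A$ and $c_s\le c_{v_{i+1}}-\eps a$. As $(v_{i+1},j)$ is not good, we must have $c_{v_{i+1}}+\eps a>b_{m-i-1}$. Hence $c_{v_{i+1}}>0$. Also $i+1<m$, because $b_0-b_m\ge\rho a$. This completes the induction.

So there is a largest such $h$, and $v_h-v_0=hs\le n_j\le d(v_0)$. The times $v_0$ and $v_h$ are clean of level $j$, and $(v_{h+1},j)$ is good. The next clean time after $v_h$ lies in $\Sigma(v_h)$, and it either equals $v_{h+1}$ or has level less than $j$. The shadows of $u$, $w$, $v_0$ and $v_h$ cover the interval from $u$ to this time.
\end{proof}

By \eqref{eq:growth}, there is $j_0$, depending on $f$ and $Y$, such that
\begin{equation}\label{eq:total}
4\sum_{i\le j}(n_{i+1}+R)\le13\,n_{\max(j,j_0)+1}\qquad\text{for all }j\ge0.
\end{equation}
The left-hand side bounds the total length of the shadows of level at most $j$ in Proposition~\ref{prop:descent}.

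For a good pair $(u,j)$ define
$$\delta(u,j)=|A_j|\,|\varphi_u'(c_u)|,\qquad y_u=\varphi_u(0).$$
By the Koebe principle, $\varphi_u$ has universally bounded distortion on the convex hull of $A_j^1\cup\frac12A_j\cup B(c_u,\eps|A_j|/2)$. We call this interval the \emph{core} of the pair.

\begin{lem}\label{lem:scale}
There is a universal $K>1$ such that the following hold for each good pair $(u,j)$, with $\delta=\delta(u,j)$.
\begin{enumerate}
\item[(i)] $H_u$ contains $B(c_1,\delta/K)$ and $B(y_u,\delta/K)$, and $|y_u-c_1|\le K\delta|c_u|/|A_j|$.
\item[(ii)] If $(v,i)$ is good and $v>u$, then
$$|y_u-y_v|\ge\delta(v,i)/K\quad\text{and}\quad\delta(v,i)\le K^2\delta\,|c_u|/|A_j|\le K^2\delta.$$
\item[(iii)] $|f(\Gamma(A_{j+1}))|\le C\delta$.
\item[(iv)] If $u>n_k$ and $k\ge2$, then $\delta\le C|f(A_{k-2})|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from bounded distortion on the core. Part (ii) follows from (i), because $y_u\notin H_v$.

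(iii) Let $v\ge u$ be minimal with $c_v\in A_{j+1}$. By \eqref{eq:entry} and (ii), $(v,j)$ is good and $\delta(v,j)\le K^2\delta$. So $|\varphi_v(A_{j+1})|\le C\delta$. This interval contains the $f$-image of a child of $A_{j+1}$.

(iv) Let $v=s_{k-1}$, so $v\le n_k<u$. By Lemma~\ref{lem:chain}(ii), $A_{k-2}\subset M_v$, and $(v,k-2)$ is good. Since $c_v\in A_{k-1}$, both components of $\varphi_v(A_{k-2})\setminus\{c_1\}$ have length at least $\delta(v,k-2)/C$. One of them lies in the $f$-image of a child of $A_{k-2}$. Hence $\delta(v,k-2)\le C|f(A_{k-2})|$, and (ii) finishes the proof.
\end{proof}

\section{Proof of the Reduced Main Theorem}\label{sec:reduced}

Let $n$ be large, and define $k$ by $n_k\le n<n_{k+1}$. We assume that $n\ge R$ and $k\ge2j_0+2$.

A time $t\ge1$ is \emph{new} if $P_n(c_t)$ contains none of $c_0,\dots,c_{t-1}$. There are exactly $q(n)-1$ new times. A time $t\ge1$ is \emph{free} if none of the pieces $P_{t+n-w}(c_w)$, $1\le w\le t$, is critical. New times are free, because $0\in P_{t+n-w}(c_w)$ implies $c_{t-w}\in P_n(c_t)$. If $t$ is free, then $P_n(c_t)$ is a non-critical piece contained in $M_t$, and
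\begin{equation}\label{eq:free}
w+d(w)<t+n\qquad\text{whenever }1\le w\le t\text{ and }c_w\in Y.
\end{equation}
We say that a set of times is \emph{separated} if any two of them differ by at least $n$.

\begin{lem}\label{lem:fifty}
If $t_1<\dots<t_{50}$ are separated free times, then there is a good pair $(v,j)$ with $t_1\le v\le t_{50}$ and $j\le k+1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:next} gives a clean time $u\in(t_1,t_1+2n)$ with $A_{k+1}\subset M_u$. If $\lambda(u)\ge k+2$, then $(u,k+1)$ is good. Otherwise let $(v,j)$ be the pair given by Proposition~\ref{prop:descent}. We count the $t_i$ in $[t_1,v]$.

At most three lie in $[t_1,u]$. The cover of $[u,v]$ contains at most eight shadows of level $k$ or $k+1$. By \eqref{eq:free}, a free time in a shadow is within $n+R\le2n$ of its right end, so each of these shadows contains at most three of the $t_i$. The rest of $[u,v]$ consists of at most nine intervals, whose total length is at most $13n$ by \eqref{eq:total}. They contain at most $22$ of the $t_i$. The total is at most $49$, so $v<t_{50}$.
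\end{proof}

\begin{prop}\label{prop:local}
There is a universal $C$ such that
$$\frac{q(n)}n\,\log\frac{q(n)}n\le C+C\log\frac{|A_{k-2}|}{|\Gamma(A_{k+2})|}.$$
\end{prop}

\begin{proof}
Choosing greedily, we find a separated set of at least $(q(n)-n-1)/n$ new times greater than $n$. Let $t_1<\dots<t_N$ be every $53$rd element of this set. Then $q(n)\le C(N+1)n$, so we may assume that $N$ exceeds a large universal constant.

Let $u_i<t_i$ be the last time for which there is a good pair $(u_i,j_i)$ with $j_i\le k+1$. By Lemma~\ref{lem:fifty},
$$u_1>n\qquad\text{and}\qquad u_{i+1}\ge t_i+3n.$$
Put
$$\delta_i=\delta(u_i,j_i),\qquad o_i=t_i-u_i,\qquad W_i=P_{o_i+2n}(c_{u_i}).$$
Since $t_i$ is free, $W_i$ is non-critical. So $W_i\subset A_{j_i}$ by \eqref{eq:nested}.

\medskip
\noindent{\bf Claim 1.} \emph{For $i<N$ we have $|W_i|/|A_{j_i}|\ge C^{-1}\delta_{i+1}/\delta_i$.}

The interval $\varphi_{u_{i+1}}(A_{j_{i+1}})$ is a piece containing $c_1$, of depth at least $u_{i+1}-1\ge t_i+2n-1$. So $f^{u_i-1}$ maps it into $W_i$. Its length is at least $\delta_{i+1}/C$, and $\delta_{i+1}\le K^2\delta_i$. It therefore contains an interval of length $\delta_{i+1}/C$, with a larger $C$, whose image under $f^{u_i-1}$ lies in the core of $(u_i,j_i)$. Bounded distortion on the core gives the claim.

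\medskip
\noindent{\bf Claim 2.} \emph{No point belongs to $W_i$ for more than $50$ indices $i$.}

Suppose that $i\ne i'$, that $W_i$ meets $W_{i'}$, and that $o_i\le o_{i'}$. Then $c_{u_{i'}}\in W_i$, so
$$P_n(c_{u_i+h})=P_n(c_{u_{i'}+h})\qquad\text{for }0\le h\le o_i+n.$$
Taking $h=o_i$ and using that $t_i$ is new, we get $u_{i'}\ge u_i$, and hence $u_{i'}>u_i$. If $o_{i'}\le o_i+n$, then taking $h=o_{i'}$ contradicts the fact that $t_{i'}$ is new. So $o_{i'}>o_i+n$.

Moreover, the time $u_{i'}+o_i$ is free. Indeed, for $0\le h\le o_i$ the piece $P_{o_i+n-h}(c_{u_{i'}+h})$ equals $P_{o_i+n-h}(c_{u_i+h})$, which is non-critical. For $h=0$ it lies in $M_{u_{i'}}$, because $u_{i'}$ is clean. So its further pull backs along the critical orbit, down to $c_1$, are non-critical as well.

Now suppose that $51$ of the $W_i$ have a common point, and let $i'$ be the index among them with the largest $o_{i'}$. The other $50$ indices give separated free times $u_{i'}+o_i$ in $(u_{i'},t_{i'})$. By Lemma~\ref{lem:fifty}, this contradicts the choice of $u_{i'}$.

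\medskip
Put $\tau=N^{1/4}$, and call an index $i<N$ \emph{cheap} if $\delta_{i+1}\ge\delta_i/\tau$.

\medskip
\noindent{\bf Claim 3.} \emph{If $i$ is cheap, then $j_i\ge k-C\tau\log\tau$.}

Start from $(v_0,h_0)=(u_i,j_i)$ and apply Proposition~\ref{prop:descent} repeatedly. This gives good pairs $(v_a,h_a)$ with $v_{a+1}>v_a$ and $h_{a+1}\le\lambda(v_a)$. Stop at the first $b$ with $v_b\ge u_{i+1}$. For $a<b$, Lemma~\ref{lem:scale}(ii) gives
$$\frac{\delta_i}{K^2\tau}\le\delta(v_a,h_a)\le K^2\delta_i,\qquad\frac{|c_{v_a}|}{|A_{h_a}|}\ge\frac1{K^4\tau}.$$
By the first pair of inequalities and Lemma~\ref{lem:scale}, the points $y_{v_a}$ with $a<b$ lie in $B(c_1,K^3\delta_i)$ and are at mutual distance at least $\delta_i/(K^3\tau)$. Hence $b\le C\tau$. By the last inequality and \eqref{eq:rho}, $\lambda(v_a)\le h_a+C\log\tau$. So all the levels $\lambda(v_a)$ with $a<b$ are at most an integer $j'\le j_i+C\tau\log\tau$. By \eqref{eq:total},
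$$n_k\le n\le u_{i+1}-u_i\le C\tau\,n_{\max(j',j_0)+1}.$$
Now \eqref{eq:growth} gives $k\le\max(j',j_0)+C\log\tau$. If the maximum is $j'$, the claim follows. If it is $j_0\le k/2$, then $k\le2C\log\tau$ and the claim is trivial.

\medskip
By Claims 1 and 2, for each $j$ at most $C\tau$ cheap indices have $j_i=j$. By Claim 3, the number of cheap indices is thus at most $C\tau^2\log\tau$, which is less than $N/2-1$. Since $\delta_{i+1}\le K^2\delta_i$ for every $i<N$, we obtain
$$\delta_N/\delta_1\le K^{2N}\tau^{-N/2}\le N^{-N/16}.$$
On the other hand, Lemma~\ref{lem:scale}(iii), (iv) and Lemma~\ref{lem:chain}(iv) give
$$\frac{\delta_1}{\delta_N}\le C\,\frac{|f(A_{k-2})|}{|f(\Gamma(A_{k+2}))|}\le C\left(\frac{|A_{k-2}|}{|\Gamma(A_{k+2})|}\right)^{\ell}.$$
The proposition follows.
\end{proof}

\begin{proof}[Proof of the Reduced Main Theorem]
By \eqref{eq:EA}, $\Gamma(A_{k+2})\supset E_{k+3}$. By \eqref{eq:growth}, $k\le C\log n$. Propositions~\ref{prop:size} and~\ref{prop:local} therefore give
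$$\frac{q(n)}n\log\frac{q(n)}n\le C\log n$$
for all large $n$. This implies the first inequality.

Proposition~\ref{prop:size} also shows that $|E_i|\le C|E_{i+6}|$ for infinitely many $i$. For a large such $i$, let $k$ be minimal with $A_{k-2}\subset E_i$. Then $E_i\subset A_{k-3}$, so $E_{i+6}\subset\Gamma(A_{k+2})$ by \eqref{eq:EA}. Proposition~\ref{prop:local} now gives $q(n_k)\le Cn_k$.
\end{proof}

\section{A wild attractor of maximal complexity}\label{sec:example}

In this section we prove Theorem~\ref{thm:sharp}. We insert into the Fibonacci combinatorics sparse blocks modelled on de Bruijn words, where the block near level $m$ has length a small multiple of $m$. The estimates between the blocks adapt the real bounds of \cite{BKNS}. The random walk method comes from \cite{BKNS,B2}. The new point is that the loss caused by a block is at most exponential in its length, so that the drift gained before the block pays for it.

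We use the affinely conjugate family
$$f(x)=a-|x|^\ell\ \text{ on }[-\beta,\beta],\qquad\beta^\ell=a+\beta,\quad0<a\le\beta,$$
with $\ell\ge216$. Here $\beta^{\ell-1}\le2$, so $a\le2$ and $|f'|\le2\ell$. We keep the notation $c_u$, $M_u$, $\varphi_u$; other symbols are defined afresh. As before, $C$ depends only on $\ell$.

\subsection{The combinatorics}
We recall some standard facts \cite{B1,HK}. Let $S_0=1<S_1<\cdots$ be the cutting times and $z_0>z_1>\dots>0$ the closest precritical points. The kneading map is defined by $S_k=S_{k-1}+S_{Q(k)}$ and $Q(0)=0$. The map $f^{S_k}$ is monotone on $[0,z_{k-1}]$. It sends $z_{k+1}$, $z_k$, $z_{k-1}$ to $\pm z_{Q(k+1)}$, $0$, $c_{S_{Q(k)}}$ respectively. With $d_k=|c_{S_k}|$ we have
\begin{equation}\label{eq:order}
z_{Q(k+1)}<d_k<z_{Q(k+1)-1},
\end{equation}
the second inequality when $Q(k+1)\ge1$. A function $Q$ with $Q(k)<k$ is the kneading map of some member of our family provided that, lexicographically,
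$$(Q(k+j))_{j\ge1}\succeq(Q(Q^2(k)+j))_{j\ge1}\qquad\text{for all }k\ge1.$$
Here we use that the family is full \cite[\S II.4]{MS}.

Let $\Lambda\ge20$ and $r_0$ be large integers, to be chosen depending on $\ell$. For $r\ge r_0$ we choose $m_r\in\{\Lambda2^r,\Lambda2^r+1\}$ as described below, and put
$$L_r=2^{r+2}-2,\qquad k_r=m_r+3+L_r.$$
We set $Q(k)=\max(k-2,0)$ except when $m_r+4\le k\le k_r$ for some $r$. With $m=m_r$, the sequence $Q(m+4),\dots,Q(k_r)$ is a concatenation of $2^{r+1}-1$ pairs, each equal to $(m,m+1)$ or $(m+1,m)$. We require that the last pair is $(m,m+1)$, and that each of the $2^r$ strings of $r$ pairs occurs as a run of consecutive pairs. This is possible because there is a binary de Bruijn word of length $2^r+r-1$ containing all words of length $r$.

We choose the $m_r$ inductively so that
\begin{equation}\label{eq:gcd}
\gcd(S_{m_r},S_{m_r+1})=1\qquad\text{and}\qquad S_{m_r+1}\text{ is odd}.
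\end{equation}
The Fibonacci recursion preserves coprimality of consecutive terms, and one of two coprime integers is odd. So it suffices to check that \eqref{eq:gcd} makes $S_{k_r-1}$ and $S_{k_r}$ coprime. This follows from $S_{k_r}-S_{k_r-1}=S_{m+1}$ and $S_{k_r}\equiv2^{r+1}S_m\pmod{S_{m+1}}$.

We have $Q(k)\le\max(k-2,0)$ and $Q(k+1)\ge Q(k)-1$ for all $k$. Hence
\begin{equation}\label{eq:adm}
Q(Q^2(k)+1)\le\max(Q(k)-3,0)<Q(k+1)\qquad(k\ge2).
\end{equation}
The lexicographic condition follows, the case $k=1$ being immediate. Fix a map $f$ with kneading map $Q$.

Since $Q(k)\to\infty$, the kneading sequence is not eventually periodic. As $f$ has negative Schwarzian derivative, it belongs to $\cA_*$. Moreover $z_k,d_k\to0$, and $\omega(0)\ni0$ is a minimal Cantor set \cite[\S3]{B2}. A restrictive interval of period $s\ge2$ would force $s$ to divide all large $S_k$. So $f$ is non-renormalizable, by \eqref{eq:gcd}.

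Call $k$ \emph{regular} if $Q(k+1)=k-1$. The irregular indices $k\ge1$ are those with $m_r+3\le k<k_r$ for some $r$. For regular $k\ge2$ we have $z_{k-1}<d_k<z_{k-2}$.

\subsection{Real bounds}
One endpoint of $M_{S_k}$ is $c_{S_{Q(k)}}$. Let $\hd_k$ be the modulus of the other endpoint, which lies on the same side of $0$ as $c_{S_k}$. We have
\begin{equation}\label{eq:hd}
\hd_k=d_{Q^2(k)}>z_{Q(Q^2(k)+1)}\ge z_{Q(k+1)-1}\qquad(k\ge3).
\end{equation}
Indeed, $M_{S_2}=(-\beta,a)$ and $\hd_2=\beta>z_0$. If $q=Q(k+1)\ge1$ and $\hd_k>z_{q-1}$, then $M_{S_{k+1}}=f^{S_q}((0,z_{q-1}))$, so $\hd_{k+1}=d_{Q(q)}$. The inequalities in \eqref{eq:hd} come from \eqref{eq:order} and \eqref{eq:adm}, and they allow the induction to continue.

Define
$$\sigma_k=\ell\log\frac{z_k}{z_{k+1}},\qquad
\gamma_k=\frac{d_k}{z_{Q(k+1)}}-1,\qquad
\kappa_k=\ell\Bigl(1-\frac{d_k}{\hd_k}\Bigr)\ge1-\Bigl(\frac{d_k}{\hd_k}\Bigr)^\ell .$$

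Let $\psi$ be an inverse branch of an iterate of $f$, defined on $(y_1,y_2)$. Negative Schwarzian derivative implies that $|\psi'|^{-1/2}$ is concave. Therefore
\begin{equation}\label{eq:onesided}
\begin{split}
&|\psi'(y)|(y-y_1)^2\text{ is non-decreasing, and}\\
&|\psi'(y)|(y_2-y)^2\text{ is non-increasing.}
\end{split}
\end{equation}
For $k\ge3$ and $-d_{Q(k)}<y<\hd_k$, put $\rho_k(y)=|\varphi_{S_k}'(\pm y)|$, where $\pm$ is the sign of $c_{S_k}$. If $0\le x<z_{k-1}$ and $y=\pm f^{S_k}(x)$, then
\begin{equation}\label{eq:integral}
x^\ell=\int_y^{d_k}\rho_k .
\end{equation}
Finally, put
$$\alpha_k=\frac{\ell}{d_k\,\rho_k(d_k)},\qquad\eta_k(x)=\left|\frac{x\,Df^{S_k}(x)}{f^{S_k}(x)}\right|.$$
Thus $\alpha_k$ is the modulus of the derivative of $\ell\log|f^{S_k}(x)|$ with respect to $x^\ell$ at $x=0$.

\begin{lem}\label{lem:ineq}
Let $k\ge3$ and $q=Q(k+1)$. Then:
\begin{enumerate}
\item[(a)] $(e^{\sigma_k}-1)\,\ell\gamma_k\ge\kappa_k$;
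\item[(b)] $e^{\sigma_k}\le2(1+1/\gamma_k)$;
\item[(c)] $\gamma_k\ge\kappa_q(4\ell^2)^{-1}\min(1,d_{k+1}/d_q)$, if $q\ge3$;
\item[(d)] $\alpha_kz_k^\ell\ge\kappa_k$ and $\alpha_kz_{k+1}^\ell\le\ell\gamma_k$;
\item[(e)] $\eta_k(x)\le X(1+X/\kappa_k)$ for $0<x<z_k$, where $X=\ell(d_k/|f^{S_k}(x)|-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_k$, $\hd=\hd_k$, $d'=d_{Q(k)}$, $z=z_q$ and $\rho=\rho_k$. By \eqref{eq:integral}, $z_k^\ell=\int_0^d\rho$ and $z_{k+1}^\ell=\int_z^d\rho$. Each estimate compares $\rho$ with an inverse square, using \eqref{eq:onesided}.

(a) Comparison with $(\hd-y)^{-2}$ gives
$$\frac1{e^{\sigma_k}-1}=\frac{\int_z^d\rho}{\int_0^z\rho}\le\frac{(d-z)\hd}{z(\hd-d)}=\frac{\ell\gamma_k}{\kappa_k}.$$

(b) Comparison with $(y+d')^{-2}$ gives $e^{\sigma_k}\le\frac{d(z+d')}{d'(d-z)}$. Here $z\le d'$, by \eqref{eq:order} and $Q(Q(k)+1)\le Q(k)-1\le q$.

(c) Apply \eqref{eq:integral} with index $q$ to $x=d_k\in(z_q,z_{q-1})$, for which $y=-d_{k+1}$. Put $t=\min(d_{k+1},d_q)$. Comparison with $(\hd_q-y)^{-2}$ gives
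$$(1+\gamma_k)^\ell-1\ge\frac{\int_{-t}^0\rho_q}{\int_0^{d_q}\rho_q}\ge\frac t{d_q}\cdot\frac{\hd_q-d_q}{\hd_q+t}\ge\frac t{d_q}\cdot\frac{\kappa_q}{2\ell}.$$
Now use $(1+s)^{1/\ell}-1\ge s/(2\ell)$ for $0\le s\le1$.

(d) Comparison with $(\hd-y)^{-2}$ gives $\int_0^d\rho\ge\rho(d)\,d\,(1-d/\hd)$. Comparison with $y^{-2}$, using \eqref{eq:onesided} on $(0,\hd)$, gives $\int_z^d\rho\le\rho(d)\,d\,(d/z-1)$.

(e) Let $y=|f^{S_k}(x)|$. Then $\eta_k(x)=\ell x^\ell/(y\rho(y))$, and
$$x^\ell=\int_y^d\rho\le\rho(y)(d-y)\frac{\hd-y}{\hd-d}.$$
The last fraction is at most $1+X/\kappa_k$, because $\hd-d\ge y\kappa_k/\ell$.
\end{proof}

For regular $k\ge3$ we have $\ell\gamma_k\le e^{\sigma_{k-2}}-1$. So (a) gives
\begin{equation}\label{eq:prod}
(e^{\sigma_k}-1)(e^{\sigma_{k-2}}-1)\ge\kappa_k .
\end{equation}

\begin{lem}\label{lem:kappa}
For every regular $k\ge3$ we have $\kappa_k\ge\frac14$.
\end{lem}

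\begin{proof}
If $k$ is regular and $\kappa_k\ge\frac14$, then \eqref{eq:prod} gives
\begin{equation}\label{eq:twothirds}
(z_{k+1}/z_{k-2})^\ell\le\tfrac23 .
\end{equation}
If $k+3$ is also regular, then $d_{k+3}<z_{k+1}$, while $\hd_{k+3}>z_{k-2}$ by \eqref{eq:adm} and \eqref{eq:hd}. So $\kappa_{k+3}\ge\frac13$. It remains to treat the first three indices of each run of regular indices.

For $k=3,4,5$ we have $\hd_k>z_0$ and $d_k<z_1$. Also $z_0^\ell=a\le2$ and $z_1^\ell=a-z_0\le a/2$. So $\kappa_k\ge\frac12$.

For $k=k_r,k_r+1,k_r+2$ we have $Q^2(k)\le m_r+1$, so $\hd_k>z_{m_r}$. Also $d_k<z_{m_r+3}$. By induction, \eqref{eq:twothirds} holds at the regular index $m_r+2$. So $\kappa_k\ge\frac13$.
\end{proof}

\begin{lem}\label{lem:contract}
There is an absolute constant $C_0$ such that, if $k\ge6$ and $k-3,\dots,k+2$ are regular, then
$$\sigma_{k+1}\le C_0+\tfrac12\max(\sigma_{k-5},\dots,\sigma_k).$$
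\end{lem}

\begin{proof}
Put $\Sigma=\sigma_{k-5}+\dots+\sigma_k$ and $X=\ell(z_{k-5}/z_{k+1}-1)\le\Sigma e^{\Sigma/\ell}$. Let $j\in\{k,k+1\}$. Since $S_{j+1}=S_j+S_{j-2}+S_{j-3}$, the chain rule gives
$$\alpha_{j+1}=\alpha_j\,\eta_{j-2}(d_j)\,\eta_{j-3}(x),\qquad\text{where }x=|f^{S_{j-2}}(d_j)|.$$
As $z_{j-1}<d_j<z_{j-2}$, we have $x<z_{j-3}$. Next, $|f^{S_{j-3}}(x)|=d_{j+1}\in(z_j,z_{j-1})$, whereas $|f^{S_{j-3}}(z_{j-2})|=z_{j-4}$. Hence $x>z_{j-2}$. So both $d_{j-2}/x$ and $d_{j-3}/d_{j+1}$ are at most $z_{k-5}/z_{k+1}$. Lemmas~\ref{lem:ineq}(e) and~\ref{lem:kappa} now give $\alpha_{j+1}\le\alpha_jX^2(1+4X)^2$.

By Lemma~\ref{lem:ineq}(d) and $\ell\gamma_k\le X$,
$$\frac1{4z_{k+2}^\ell}\le\alpha_{k+2}\le\alpha_kX^4(1+4X)^4\le\frac{X^5(1+4X)^4}{z_{k+1}^\ell}.$$
Therefore $\sigma_{k+1}\le9\log(1+4X)\le9\log(1+4\Sigma)+9\Sigma/\ell$. Since $\ell\ge216$, this is at most $C_0+\Sigma/12$.
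\end{proof}

Put $\sigma_*=2C_0+1$, which does not depend on $\ell$, and put
$$k_r^-=m_r-L_r,\qquad k_r^+=m_r+2L_r.$$
Note that $k_r^+<k_{r+1}^-$.

\begin{prop}\label{prop:geometry}
Suppose that $r_0$ is large enough, depending only on $\ell$. Then for every $r\ge r_0$:
\begin{enumerate}
\item[(i)] $\sigma_k\le\sigma_*$ for $k_r^--2\le k\le m_r+1$ and for $k_r^+-1\le k\le m_{r+1}+1$;
\item[(ii)] $z_{k_r^++1}\ge e^{-CL_r}z_{k_r^--2}$, and $\gamma_k\ge e^{-CL_r}$ for $k_r^-\le k\le k_r^+$.
\end{enumerate}
The constant $C$ does not depend on $\Lambda$ or $r_0$.
\end{prop}

\begin{proof}
For $k\le6$ we have $z_k<d_{k+1}\le(2\ell)^{S_{k+1}}z_{k+1}$, so $\sigma_k\le C$. By Lemma~\ref{lem:contract}, the excess $\max(\sigma_k-2C_0,0)$ is at most half the largest of the preceding six, for $7\le k\le m_{r_0}+1$. This proves the first half of (i) for $r=r_0$. Assume now that the first half of (i) holds for some $r$, and write $m=m_r$ and $L=L_r$.

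We first bound $\kappa_q$ for the irregular indices $m+3\le q<k_r$. Put $j=Q(q+1)-2\in\{m-2,m-1\}$. By \eqref{eq:adm} and \eqref{eq:hd}, $\hd_q>z_j$, while $d_q<z_{j+1}$. So $\kappa_q\ge1-e^{-\sigma_j}$. By \eqref{eq:prod}, $e^{\sigma_j}-1\ge e^{-\sigma_*}/4$. Together with Lemma~\ref{lem:kappa}, this shows that $\kappa_q\ge1/C$ for all $m\le q\le k_r^+$.

Let $m+2\le k\le k_r^+$. Then $q=Q(k+1)\ge m$, so $d_q<z_{m-2}$. Also $d_{k+1}>z_{Q(k+2)}$ and $Q(k+2)\ge m$. Lemma~\ref{lem:ineq}(b) and (c) give
\begin{equation}\label{eq:crude}
\gamma_k\ge\frac{z_{Q(k+2)}}{C\,z_{m-2}},\qquad\sigma_k\le C+\log\frac{z_{m-2}}{z_{Q(k+2)}}.
\end{equation}
For $k\le k_r-2$ we have $Q(k+2)\le m+1$, so $\sigma_k\le C$. Hence $z_{k_r-1}\ge e^{-CL}z_{m-2}$. Since $Q(k+2)\le k$, five more applications of \eqref{eq:crude} give $\sigma_k\le CL$ for $k_r-1\le k\le k_r+3$. From there Lemma~\ref{lem:contract} applies, and yields
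$$\sigma_k\le2C_0+CL\,2^{-(k-k_r)/6}\qquad\text{for }k_r\le k\le m_{r+1}+1.$$
As $k_r^+-1-k_r=L-4$ and $L$ is large, this proves the second half of (i), and with it the first half of (i) for $r+1$.

Summing the bounds for $\sigma_k$ gives the first inequality of (ii). The second follows from it and \eqref{eq:crude} when $k\ge m+2$. When $k\le m+1$ it follows from Lemmas~\ref{lem:ineq}(a) and~\ref{lem:kappa}.
\end{proof}

\subsection{The random walk}
Let $R_k=\{x:z_{k+1}<|x|<z_k\}$, and define $F|R_k=f^{S_k}$. Each component of $R_k$ is mapped diffeomorphically onto $\pm(0,z_{Q(k+1)})$. Outside a countable set, define $X_n(x)$ by $F^n(x)\in R_{X_n(x)}$. Thus $X_{n+1}\ge Q(X_n+1)$. We regard $(X_n)$ as a random process on $R_{k_0}$, where $k_0=k_{r_0}^-$, with normalized Lebesgue measure $\mathbb P$.

\begin{lem}\label{lem:jump}
Conditionally on any values of $X_0,\dots,X_n$ with $X_n=k$, and for any $j\ge Q(k+1)$, the probability that $X_{n+1}\ge j$ is at least $\gamma_k/(d_k/z_j-1)$.
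\end{lem}

\begin{proof}
Let $J$ be a component of the set on which we condition. By induction on $n$, the iterate $F^n|J$ maps $J$ onto a component of $R_k$ and extends to a diffeomorphism onto $\pm(0,z_k)$. So $F^{n+1}|J$ extends to a diffeomorphism onto $\pm(0,d_k)$. Put $q=Q(k+1)$. By \eqref{eq:onesided}, the conditional density $\rho$ of $|F^{n+1}|$ on $(0,z_q)$ is such that $\rho(y)(d_k-y)^2$ is non-increasing. Hence
$$\int_0^{z_j}\rho\ \ge\ \frac{\int_0^{z_j}(d_k-y)^{-2}\,dy}{\int_0^{z_q}(d_k-y)^{-2}\,dy}=\frac{d_k/z_q-1}{d_k/z_j-1}.\qedhere$$
\end{proof}

\begin{prop}\label{prop:wild}
There is $\ell_0$ such that, for $\ell\ge\ell_0$ and for $\Lambda$ and $r_0$ large enough, $\omega(0)$ is a wild attractor.
\end{prop}

\begin{proof}
Put $c_*=e^{-\sigma_*}/(8\sigma_*)$, and choose an integer $N$ with $c_*\sum_{i=1}^N(i+2)^{-1}\ge2$. Let $\theta=2^{-1/N}$ and $\ell_0=\max(216,(N+2)\sigma_*)$. Take $r_0$ as in Proposition~\ref{prop:geometry}, with $L_{r_0}\ge N$. Below, all probabilities are conditional on $X_0,\dots,X_n$, with $X_n=k\ge k_0$.

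Suppose that $k$ lies in no block $[k_r^-,k_r^+]$. Then $k$ is regular, and $\sigma_j\le\sigma_*$ for $k-2\le j\le k+N$. So $\ell\gamma_k\ge e^{-\sigma_*}/4$ by Lemmas~\ref{lem:ineq}(a) and~\ref{lem:kappa}. Also $\ell(d_k/z_{k+i}-1)\le2(i+2)\sigma_*$ for $1\le i\le N$. By Lemma~\ref{lem:jump},
\begin{equation}\label{eq:outside}
X_{n+1}\ge k-1,\qquad\mathbb P(X_{n+1}\ge k+i)\ge\frac{c_*}{i+2}\quad(1\le i\le N).
\end{equation}
Suppose instead that $k\in[k_r^-,k_r^+]$. Then $d_k<z_{k_r^--2}$, so Lemma~\ref{lem:jump} and Proposition~\ref{prop:geometry}(ii) give
\begin{equation}\label{eq:inside}
X_{n+1}\ge k_r^--1,\qquad\mathbb P(X_{n+1}>k_r^+)\ge p_r:=e^{-CL_r}.
\end{equation}

Define
$$K_r=\frac{\theta^{-(k_r^+-k_r^-+1)}}{(1-\theta)p_r},\qquad
\Delta_j=\theta^j\prod_{r:\,k_r^+\le j}K_r,\qquad
\Psi(k)=\sum_{j\ge k}\Delta_j .$$
We have $K_r\le\exp(C2^r)$ and $k_r^+\ge\Lambda2^r$, so the product defining $\Delta_j$ is at most $\exp(Cj/\Lambda)$. Choose $\Lambda$ so large that this is at most $\theta^{-j/2}$. Then $\Psi$ is finite and decreases strictly to $0$.

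We check that the conditional expectation of $\Psi(X_{n+1})-\Psi(k)$ is non-positive. In the case \eqref{eq:outside}, since $\Delta_{j+1}\ge\theta\Delta_j$ for all $j$, it is at most
$$\Delta_{k-1}-\sum_{i=1}^N\Delta_{k+i-1}\frac{c_*}{i+2}\le\Delta_{k-1}\Bigl(1-\frac12\sum_{i=1}^N\frac{c_*}{i+2}\Bigr)\le0.$$
In the case \eqref{eq:inside} it is at most
$$\sum_{j=k_r^--1}^{k_r^+-1}\Delta_j-p_r\Delta_{k_r^+}\le\frac{\Delta_{k_r^--1}}{1-\theta}-p_r\Delta_{k_r^+}=0.$$

Stop the process when it first goes below $k_0$. The stopped process $\Psi(X_n)$ is a non-negative supermartingale. So the probability of stopping is at most $\Psi(k_0)/\Psi(k_0-1)<1$. Moreover $\Psi(X_n)$ converges almost surely. On the event that the process never stops, Lemma~\ref{lem:jump} shows that $X_n$ is almost surely not eventually constant. Hence $X_n\to\infty$ on a set of positive Lebesgue measure.

We now use the contraction principle \cite[\S IV.5]{MS}: for every $\eps>0$ there is $\delta>0$ such that all forward images of an interval of length at least $\eps$ have length at least $\delta$. Since $|f^{S_k}([0,z_k])|=d_k\to0$, it gives $\max_{j\le S_k}|f^j([0,z_k])|\to0$. So $X_n(x)\to\infty$ implies $\omega(x)\subset\omega(0)$. As $\omega(0)$ is a minimal Cantor set and $f$ is non-renormalizable, it is a wild attractor.
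\end{proof}

\subsection{The complexity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $f$ as in Proposition~\ref{prop:wild}, and let $\pi:\omega(0)\to\{0,1\}$ be continuous and non-constant. Let $p(n)$ be the number of words of length $n$ in the sequence $\pi(c_0)\pi(c_1)\cdots$. If $\cU$ has small mesh, then $\pi$ is constant on each of its elements, and so $p(\cU,n)\ge p(n)$.

Put $w_k=\pi(c_0)\cdots\pi(c_{S_k-1})$ and $q=Q(k+1)$. The interval $f^{S_q}([0,d_k])$ has length $d_q+d_{k+1}$, which tends to $0$. By the contraction principle, $\pi(c_{S_k+j})=\pi(c_j)$ for $0\le j<S_q$ once $k$ is large. Thus
$$w_{k+1}=w_k\,w_{Q(k+1)}\qquad\text{for all large }k.$$

Let $r$ be large and $m=m_r$. The words $U=w_mw_{m+1}$ and $U'=w_{m+1}w_m$ have the same length $h=S_{m+2}$, and they are different. Indeed, otherwise $w_m$ and $w_{m+1}$ would be powers of a common word, which has length one by \eqref{eq:gcd}. Then $w_{m+1}$ would be constant, which is impossible for large $m$ because the critical orbit is dense in $\omega(0)$. Let $P$ be the longest common prefix of $U$ and $U'$.

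By construction, $w_{k_r}$ contains every concatenation of $r$ words from $\{U,U'\}$. So for each concatenation $V$ of $r-1$ such words, both $VP0$ and $VP1$ occur. For
$$(r-2)h+|P|\le n<(r-1)h+|P|,$$
the words $VP$ have at least $2^{r-2}$ distinct suffixes of length $n$, and each of these can be extended to the right in two ways. Hence $p(n+1)-p(n)\ge2^{r-2}$ for these $h$ values of $n$. With $n_r=rh$ we obtain
$$p(n_r)\ge2^{r-2}h=\frac{2^{r}}{4r}\,n_r .$$
Finally $h\le2^{m_r+2}$, so $\log n_r=O(2^r)$ and $\log n_r/\log\log n_r=O(2^r/r)$. The theorem follows.
\end{proof}

\begin{remark}
For these maps $k-Q(k)$ is unbounded, although it equals $2$ for infinitely many $k$. In \cite{BT}, the non-existence result \cite[Theorem 8.1]{B2} is summarized as excluding wild attractors whenever $k-Q(k)$ is unbounded. Proposition~\ref{prop:wild} shows that it cannot be read so broadly. We understand its hypothesis to be $k-Q(k)\to\infty$, which fails here.
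\end{remark}

\end{document}
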